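# Classification of invertible F-cohomological field theories on the moduli space of stable curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot, Giacchetto and Umer asked whether the F-Givental group, together with their tick symmetries, acts transitively on semisimple F-cohomological field theories (F-CohFTs). Borot, Ragni and Rossi reconstructed invertible F-CohFTs after restriction to curves of compact type. We classify invertible F-CohFTs on the whole Deligne–Mumford space, using new symmetries indexed by bridgeless graphs. It follows that every invertible F-CohFT with flat unit is tautological, and that the correlators of every invertible F-CohFT are finite graph sums of F-topological recursion amplitudes. We also show that ticks do not suffice for transitivity, and that F-topological recursion itself fails for some semisimple F-CohFTs.

## 1. Introduction

### 1.1. Setting

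Cohomology has complex coefficients, and a class of *degree* $k$ lies in $H^{2k}$. Let $V\neq0$ be a finite-dimensional vector space. A *collection* is an $S_n$-equivariant family
$$\Omega_{g,1+n}\in H^{\rm ev}(\overline M_{g,1+n})\otimes \operatorname{Hom}(V^{\otimes n},V),\qquad 2g-1+n>0 .$$
The marked point $0$ is the output, and the others are inputs. A collection is an *F-CohFT* [BR] if $\varphi^*\Omega=\Omega\circ\Omega$ for every separating gluing map
$$\varphi:\overline M_{g_1,A_1\sqcup\{p\}}\times\overline M_{g_2,\{q\}\sqcup A_2}\to\overline M_{g,1+n},\qquad 0\in A_1. \tag{1}$$
Here $\circ$ feeds the output $q$ into the input $p$.

The degree zero part of an F-CohFT is an *F-TFT*: it has the form $\omega_{g,1+n}(x_1,\dots,x_n)=w^gx_1\cdots x_n$ for a commutative associative product on $V$ and a vector $w$. We call $\Omega$ and $\omega$ *invertible* if the algebra has a unit $e$ and $w$ is invertible. The unit is *flat* if $\Omega(\dots,e)=\pi^*\Omega(\dots)$, where $\pi$ forgets the last point.

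The known symmetries are the changes of basis $\hat L$, $L\in GL(V)$, and three further families.

* For $T=\sum_{k\ge1}t_ku^{k+1}\in u^2V[[u]]$, the translation is $\hat T\Omega=\sum_m\frac1{m!}\pi_{m*}\Omega(\dots,T(\psi),\dots,T(\psi))$, where $\pi_m$ forgets the $m$ added points.
* For $R=1+\sum_{k\ge1}r_ku^k\in\operatorname{End}(V)[[u]]$, the collection $\hat R\Omega$ is a sum over stable trees, weighted by $1/|\mathrm{Aut}|$. It has $\Omega$ at the vertices, $R^{-1}(\psi_i)$ at the inputs and $R(-\psi_0)$ at the output. Each edge carries $\bigl(1-R^{-1}(\psi_p)R(-\psi_q)\bigr)/(\psi_p+\psi_q)$, with $p$ nearer to the output.
* A *tick* [BGU] has parameters in $\bigl(H^{\rm ev}(\overline M_{0,l})\otimes V[[u]]^{\otimes l}\bigr)^{S_l}$, $l\ge2$. To one vertex carrying $\Omega$ it attaches any number of genus zero vertices with $l$ edges, decorated by these parameters with $u=\psi$. For $l=2$ it attaches a loop.

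The first two families form the *F-Givental group* of Arsie, Buryak, Lorenzoni and Rossi [ABLR]. They preserve F-CohFTs. If $T_R=u(1-R^{-1}(u))e$, then $\hat R\hat T_R$ also preserves the flat unit $e$.

### 1.2. Previous results

Teleman [T] proved that the Givental group reconstructs every semisimple CohFT from its degree zero part.

Borot, Giacchetto and Umer [BGU] introduced F-topological recursion (F-TR) and related it to the F-Givental orbits of F-TFTs. They also introduced the ticks, and asked whether $\hat L,\hat R,\hat T$ and the ticks act transitively on semisimple F-CohFTs. All these maps preserve the isomorphism class of $\omega$, so the substantial question is the one with $\omega$ fixed.

The best reconstruction theorem so far is due to Borot, Ragni and Rossi [BRR, Theorem A]. It says that, *on the moduli space of curves of compact type*, an invertible F-CohFT equals $\hat R\hat T\omega$ for unique $R,T$. They stress that this gives no information outside compact type. They leave open whether ticks give the rest, and whether the correlators of $\Omega$ obey F-TR.

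### 1.3. New results

In Section 2 we define a vector space $\mathfrak B=\prod_{k\geq1}\mathfrak B_k$ of *block weights*, and a map $\hat b$ on collections for each $b\in\mathfrak B$. This map depends on an auxiliary vector $e\in V$, which we take to be the unit in the invertible case.

**Theorem 1 (new symmetries).** Each $\hat b$ is a bijection of the set of all F-CohFTs on $V$, and does not change their restriction to compact type. Each $\mathfrak B_k$ is finite-dimensional.

**Theorem 2 (classification).** Let $\omega$ be an invertible F-TFT, not necessarily semisimple. Every F-CohFT with degree zero part $\omega$ equals
$$\hat R\,\hat T\,\hat b\,\omega$$
on all the spaces $\overline M_{g,1+n}$, for a unique triple $(R,T,b)$.

Hence two invertible F-CohFTs lie in one orbit of the group generated by the $\hat L,\hat R,\hat T,\hat b$ exactly when their F-TFTs are isomorphic.

**Theorem 3 (flat units).** Let $\omega$ be invertible. Then $\hat R\hat T\hat b\,\omega$ has a flat unit if and only if $T=T_R$ and $b$ is *flat*, an explicit linear condition stated in Section 6. Every invertible F-CohFT with flat unit takes values in the tautological ring. Without the flat unit, this fails over every invertible $\omega$.

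**Theorem 4 (ticks and F-TR do not suffice).** Let $\omega$ be any invertible F-TFT. Among the F-CohFTs with flat unit and degree zero part $\omega$:

(a) some lie outside the orbit of $\omega$ under the group generated by $\hat L,\hat R,\hat T$ and the ticks;

(b) some have correlators that satisfy F-TR for no choice of initial data.

Taking $V=\mathbb C^d$ and $w=e$ answers both open questions negatively, for semisimple theories of every dimension. The following statement does hold in general.

**Corollary 5.** Every correlator $\int\Omega_{g,1+n}\prod_i\psi_i^{a_i}$ of an invertible F-CohFT is a finite graph sum. Its factors are F-TR amplitudes of $\omega$, coefficients of $R^{\pm1}$ and $T$, and integrals of block weights.

We do not treat non-invertible theories. The stratification in Section 3, and the use of stable cohomology and Euler classes, adapt Teleman's method [T]. We apply it at all marked points at once, and then induct on the number of components that carry marked points.

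## 2. Block transformations

### 2.1. Graph sums

For a stable graph $G$, let $\xi_G$ be the gluing map from $\overline M_G=\prod_v\overline M_{g(v),n(v)}$. Call $G$ *trivial* if it has no edges. For a family of classes $c_G$ on $\overline M_G$, invariant under isomorphisms, put
$$\langle c\rangle=\sum_G\frac1{|\mathrm{Aut}\,G|}\,\xi_{G*}c_G .$$

Let $G_1,G_2$ be stable graphs for the two factors of (1). Write $G_1|G_2$ for the graph obtained by joining $p$ and $q$ into an edge, and $G_1\vee G_2$ for the result of contracting that edge. Let $s:\overline M_{G_1}\times\overline M_{G_2}\to\overline M_{G_1\vee G_2}$ be the gluing map. By the excess intersection formula [GP, Appendix A], $\varphi^*\langle c\rangle$ is the graph sum over pairs $(G_1,G_2)$ with coefficients
$$s^*c_{G_1\vee G_2}-(\psi_p+\psi_q)\,c_{G_1|G_2}. \tag{2}$$
We use the classes $\kappa_a=\pi_*\psi^{a+1}$. The map $s^*$ preserves $\psi$ classes, and sends $\kappa_a$ of the merged vertex to the sum of the $\kappa_a$ of its two halves.

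### 2.2. Blocks

A *shape* is a finite connected graph without legs, possibly with loops and multiple edges, whose vertices are coloured white or black. We require:

* one white vertex is distinguished as the root;
* every edge has a white endpoint;
* every black vertex $v$ has a genus, with $2g(v)-2+n(v)>0$.

White vertices have no genus. A vertex $v$ is a *cut vertex* if the graph is the union of two subgraphs, each containing an edge, that have only $v$ in common. A *block* is a shape with at least one edge, no bridge and no white cut vertex.

For a shape $B$, let $\overline M_B$ be the product of the moduli spaces of its black vertices. Let $W(B)$ be its set of non-root white vertices. Put
$$\mathcal W_B=H^{\rm ev}(\overline M_B)[\psi_h]\otimes\operatorname{Hom}(V^{\otimes W(B)},V),$$
with one variable $\psi_h$ of degree $1$ for each half-edge $h$ at a white vertex. We shift the degree on $\mathcal W_B$ up by the number of edges of $B$.

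**Definition.** $\mathfrak B_k$ is the space of isomorphism-invariant families $(b_B)$, indexed by blocks, with $b_B\in\mathcal W_B$ of degree $k$ and satisfying:

**(V)** If a black vertex of $B$ is split into two stable vertices so that the new edge is a bridge of the resulting graph, then $b_B$ pulls back to zero under the corresponding gluing map.

For blocks with only white vertices, (V) is empty. A block with one white vertex and either a loop or one black vertex of genus zero is the graph of a tick. Higher genus also occurs. For example, join a black vertex of genus one to the root by two edges, and give it the class $\psi_1+\psi_2\in H^2(\overline M_{1,2})$.

### 2.3. The map $\hat b$

A *coloured graph* is a stable graph with white and black vertices, such that all legs are at white vertices and every edge has a white endpoint. Its root is the vertex carrying leg $0$. Its shape is obtained by forgetting the legs and the white genera.

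Let $G$ be a coloured graph without bridges. Cutting at the white cut vertices decomposes $G$ uniquely into a tree of blocks. Root each block at its vertex nearest to the root of $G$. Every white vertex except the root of $G$ is then a non-root vertex of exactly one block.

For each block $B$ and each white vertex $v$ of $B$, choose a half-edge $h(B,v)$ of $B$ at $v$. Place $\Omega$ at every white vertex and $b_B$ on every block, and contract as follows.

* The output of the root of $G$ is leg $0$.
* If $v\in W(B)$, the output of $v$ is $h(B,v)$. It is fed into the input $v$ of $b_B$.
* The output of $b_B$ is fed into $h(B,\text{root of }B)$.
* The vector $e$ is fed into every other half-edge of an edge at a white vertex.

Average over the choices, and sum over the colourings of the underlying stable graph. This defines a class $c_G$. Put $c_G=0$ if $G$ has a bridge, and define $\hat b\Omega=\langle c\rangle$. The trivial graph contributes $\Omega$.

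If $\Omega=\omega$ and $e$ is the unit, the choices are irrelevant. Each white vertex $v$ then multiplies $w^{g(v)}$, its inputs, and the outputs of the blocks rooted at $v$.

### 2.4. Proof of Theorem 1

Apply (2) to $\hat b\Omega$. The second term vanishes because $G_1|G_2$ has a bridge. In the first term, the colourings in which the merged vertex is black contribute zero, by (V).

The other colourings are pairs of colourings of $G_1$ and $G_2$. The blocks of $G_1\vee G_2$ are then those of $G_1$ and those of $G_2$, with the same roots. The output of the merged vertex lies on the side of $G_1$. So the gluing axiom at this vertex gives $s^*c_{G_1\vee G_2}=c_{G_1}\circ c_{G_2}$. Thus $\hat b\Omega$ is an F-CohFT whenever $\Omega$ is.

Non-trivial graphs raise the degree, so $\hat b$ is a bijection on collections. For an arbitrary collection, the computation above expresses the defect $\varphi^*\hat b\Omega-\hat b\Omega\circ\hat b\Omega$ as a sum over $(G_1,G_2)$, with a defect of $\Omega$ at the merged vertex. In the lowest degree where $\Omega$ has a non-zero defect, only the trivial pair contributes. So if $\Omega$ is not an F-CohFT, neither is $\hat b\Omega$.

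A non-trivial graph without bridges contains a cycle, so its contribution vanishes on compact type.

It remains to show that $\mathfrak B_k$ is finite-dimensional. A block that occurs has at most $k$ edges, so we only need to bound the genera of its black vertices. By (V) and the Künneth formula, the following claim suffices.

*If $l\geq2$, $h>4j$, and $\gamma\in H^j(\overline M_{h,l})$ pulls back to zero on $\overline M_{h-1,l+1}\times\overline M_{1,1}$, then $\gamma=0$.*

By [AC, §2], for $n\ge1$ and $i<2g-3+n$, the group $H_i(\overline M_{g,n})$ is spanned by push-forwards along one-edge gluing maps. Hence $H_j(\overline M_{h,l})$ is spanned by classes $\xi_{G*}(\otimes_v z_v)$, with $z_v$ of homological degree $d_v\ge 2g(v)-3+n(v)$. If $d_v>0$, then $g(v)+n(v)\le4d_v$.

Contract all edges whose two ends have $d_v=0$. The vertices with $d_v=0$ still carry point classes. If they all had genus zero, we would get $h\le\sum_{d_v>0}(g(v)+n(v))\le4j$. So one of them has positive genus. Either it is an elliptic tail, or its point class is represented by a curve with an elliptic tail. In both cases $\gamma$ pairs to zero with the class. ∎

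## 3. A normal form in the stable range

Fix $k\ge1$. By the theorems of Harer, Looijenga and Madsen–Weiss [H, L, MW], there is $N\ge2$ with the following property. For all $g\ge N$ and all $n$, the map
$$\mathbb C[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_n]\to H^*(M_{g,n})$$
is an isomorphism up to and including $H^{2k}$.

Declare some of the marked points *active* and the others *passive*. An irreducible component, or a vertex, is *active* if it carries an active point. Let $U$ be the open set of stable curves whose active components all have geometric genus at least $N$.

Call a stable graph $G$ *normal* if its active vertices have genus at least $N$ and every edge has an active endpoint. Let $a(G)$ be its number of active vertices. Put
$$D_G=\bigotimes_{v\text{ active}}\mathbb C[\kappa,\psi]_v\ \otimes\ H^*\Bigl(\prod_{v\text{ inactive}}\overline M_{g(v),n(v)}\Bigr),$$
where the $\kappa$ and $\psi$ classes at active vertices are formal variables.

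**Lemma 6.** For $j\le 2k$, every class in $H^j(U)$ equals $\langle c\rangle|_U$ for a unique invariant family $c_G\in D_G$, indexed by normal graphs, with $c_G$ of cohomological degree $j-2|E(G)|$.

*Proof.* For a curve or a graph, let $\chi$ be the sum of $2g(v)-2+n(v)$ over the active vertices. Let $\nu$ be the number of edges with an active endpoint. Define the *level* to be $(-\chi,\nu)$, ordered lexicographically.

Degenerating an inactive component does not change the level. Degenerating an active component raises it: either an inactive component splits off and $\chi$ drops, or $\chi$ is unchanged and $\nu$ grows. So the subsets $U_{\le\ell}$ and $U_{<\ell}$ defined by the level are open.

Contracting the edges with two inactive ends turns the dual graph of a curve in $U$ into a normal graph $G$, canonically. The curves that give $G$ therefore form the smooth stratum $Z_G=[M_G^\circ/\mathrm{Aut}\,G]$. Here $M_G^\circ\subset\overline M_G$ is the locus where the curves at the active vertices are smooth. If $G$ has level $\ell$, then $\xi_G^{-1}(U_{\le\ell})=M^\circ_G$. Since $\xi_G$ is proper, $Z_G$ is closed in $U_{\le \ell}$. We obtain exact Gysin sequences
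$$\bigoplus_{G\text{ of level }\ell}H^{j-2|E(G)|}(Z_G)\to H^j(U_{\le\ell})\to H^j(U_{<\ell}).$$

Up to $H^{2k}$ we have $H^*(Z_G)=D_G^{\mathrm{Aut}\,G}$. The Euler class of the normal bundle of $Z_G$ is the product of $-\psi_h-\psi_{h'}$ over the edges $\{h,h'\}$. Up to sign, each factor is monic in a formal variable, so the product is not a zero divisor in $D_G$. Hence the first map is injective for $j\le2k$.

By induction on $\ell$, the graph sums of level $<\ell$ map isomorphically onto the third term. So the graph sums of level $\le\ell$ map isomorphically onto the middle term. ∎

We call the $c_G$ the *normal coefficients*. By the Künneth formula, the lemma also holds on products $U_1\times U_2$. We need two further observations.

**(N1)** Consider $\xi_{G*}c$, where $G$ is any stable graph and $c$ is polynomial in $\kappa,\psi$ at the active vertices. If an active vertex has genus less than $N$, this class vanishes on $U$. Otherwise, its normal form is obtained by contracting the edges with two inactive ends, pushing forward, and averaging over automorphisms. This leaves the active vertices unchanged and introduces no new variables at them.

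**(N2)** Suppose a leg $p$ of $G$ shares its vertex with another leg that is active. Then $c_G$ is the same whether $p$ is declared active or passive. To see this, restrict both expansions to the open set where $p$ shares a component with another active point. All graphs without this property restrict to zero there. The open set is a union of strata, so the proof of Lemma 6 gives uniqueness on it.

## 4. Infinitesimal deformations

From now on $\omega$ is invertible. Let $\mathrm{Der}_k$ be the space of collections $\theta$ of pure degree $k\geq1$ such that
$$\varphi^*\theta=\theta\circ\omega+\omega\circ\theta\quad\text{for all }\varphi. \tag{3}$$

For a white vertex $v$ of a coloured graph, let $y_v$ be the product of $w^{g(v)}$ and the inputs at the legs of $v$. Let $\beta=(\beta_B)$ be an invariant family indexed by shapes, with $\beta_B\in\mathcal W_B$ of degree $k$. Define $\Theta_\beta$ as the graph sum over coloured graphs in which a graph of shape $B$ has coefficient
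$$y_{\rm root}\cdot\beta_B\bigl((y_v)_{v\in W(B)}\bigr). \tag{4}$$

Let $I$ be the shape with two white vertices and one edge $\{p,q\}$, with $p$ at the root. For $r\in\operatorname{End}V$, let $\beta(r)$ be supported on $I$, with value $r\,\bigl(\psi_p^k-(-\psi_q)^k\bigr)/(\psi_p+\psi_q)$. For $t\in V$ and $b\in\mathfrak B_k$, put
$$\Theta(r,t,b)=\Bigl((-\psi_0)^k\,r\circ\omega-\sum_{i\geq1}\psi_i^k\,\omega\circ_ir+\Theta_{\beta(r)}\Bigr)+\kappa_k\,t\cdot\omega+\Theta_b .$$
Directly from the definitions, the degree $k$ part of $\hat R\hat T\hat b\,\omega$ is
$$\Theta(r_k,t_k,b_k)+\text{terms depending only on the }r_j,t_j,b_j\text{ with }j<k. \tag{5}$$
Setting the lower parameters to zero shows that $\Theta$ takes values in $\mathrm{Der}_k$.

**Proposition 7.** The map $\Theta:\operatorname{End}V\oplus V\oplus\mathfrak B_k\to\mathrm{Der}_k$ is an isomorphism.

In the proof all marked points are active unless stated otherwise. We regard a normal graph as a coloured graph whose white vertices are the active ones.

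### 4.1. Injectivity

**Lemma 8.** Suppose $\beta$ is supported on shapes with at most $m$ white vertices. Then the normal coefficient of $\Theta_\beta$ at $G$ is zero if $a(G)>m$, and equals (4) if $a(G)=m$.

*Proof.* Every coloured graph that occurs has at most $m$ active vertices. If it has exactly $m$, all its white vertices are active, so it is normal or contributes zero on $U$. Now apply (N1). ∎

Assign the number $1$ to $t$, the number $2$ to $r$, and the number of white vertices of $B$ to $b_B$. If $(r,t,b)\ne0$, let $m$ be the largest number assigned to a non-zero component. By Lemma 8, the components with number $m$ appear in the normal coefficients of $\Theta(r,t,b)$ with $a(G)=m$. They appear on different shapes: $t$ on the trivial shape, $r$ on $I$, and $b_B$ on $B$. The $y_v$ take arbitrary values, so $\Theta(r,t,b)\ne0$.

### 4.2. Height

Let $\theta\in\mathrm{Der}_k$ have normal coefficients $c_G$. Call a normal graph *$M$-large* if each active vertex has genus at least $M$ and at least $M$ active input legs. We always take $M\ge N$. "For large $G$" means for all $M$-large $G$, with $M$ depending only on $\theta$.

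Say that $\theta$ has *height at most $m$* if $c_G=0$ for all large $G$ with $a(G)>m$. Graphs with $c_G\neq0$ have at most $k$ edges, so every $\theta$ has height at most $k+1$.

**Lemma 9.** If $\theta$ has height $0$, then $\theta=0$.

*Proof.* At every marked point of a curve in $\overline M_{g,1+n}$, attach a fixed smooth curve of genus $M$ carrying $M$ inputs. Put the new output on the curve attached at $0$. This defines a map $\iota$ into $U$, whose image meets that of $\xi_G$ only if $G$ is $M$-large. So $\iota^*\theta=0$ for $M$ large.

Insert $x_i,e,\dots,e$ on the $i$th attached curve, and $e,\dots,e$ on the curve attached at $0$. Since $\theta$ restricts to zero on a point, (3) gives $\iota^*\theta=w^M\theta_{g,1+n}(w^Mx_1,\dots,w^Mx_n)$. As $w$ is invertible, $\theta=0$. ∎

For surjectivity it is now enough to prove the following. *If $\theta$ has height at most $m$, with $m\ge1$, then some $\theta-\Theta(r,t,b)$ has height at most $m-1$.*

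### 4.3. The gluing equation in normal form

On the two factors of (1), let $A_1,A_2$ be active and $p,q$ passive. Then $\varphi^{-1}(U)=U_1\times U_2$. Let $c'$ and $c''$ be the normal coefficients of $\theta$ on $U_1$ and $U_2$. By (N2), they agree with $c$ when $p$, respectively $q$, lies on an active vertex.

At a pair of normal graphs $(G_1,G_2)$, the right side of (3) has coefficient
$$\rho=[G_2\text{ trivial}]\;c'_{G_1}\circ\omega+[G_1\text{ trivial}]\;\omega\circ c''_{G_2},$$
where a bracket equals $1$ if its condition holds and $0$ otherwise. We compute the left side by (2) and (N1), and compare using Lemma 6. There are three cases.

**(AA)** If $p$ and $q$ both lie on active vertices, then $s^*c_{G_1\vee G_2}-(\psi_p+\psi_q)c_{G_1|G_2}=\rho$. Here $s^*$ is the substitution $\kappa_a\mapsto\kappa_a'+\kappa_a''$. It is injective, and its image involves neither $\psi_p$ nor $\psi_q$.

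**(II)** If both lie on inactive vertices, then $s^*c_{G_1\vee G_2}=\rho$. There is no second term because $G_1|G_2$ is not normal.

**(AI)** If exactly one lies on an active vertex, then $\varepsilon-(\psi_p+\psi_q)c_{G_1|G_2}=\rho$.

The term $\varepsilon$ collects the contributions $s^*c_G$ in which an active vertex of $G$ splits into an active and an inactive half. Only these require contracting edges in (N1). We need two properties of $\varepsilon$.

* It does not involve the variable $\psi_p$ or $\psi_q$ that lies on the active vertex.
* It is linear in coefficients $c_G$ with $a(G)=a(G_1)+a(G_2)$. These $G$ are $M$-large if $G_1$ and $G_2$ are.

### 4.4. Lowering the height

Choose $M$ such that $c_G=0$ for all $M$-large $G$ with $a(G)>m$. For $M$-large $G_1,G_2$ with $a(G_1)+a(G_2)=m+1$, equation (AA) becomes
$$s^*c_{G_1\vee G_2}=[G_2\text{ trivial}]\;c_{G_1}\circ\omega+[G_1\text{ trivial}]\;\omega\circ c_{G_2}. \tag{6}$$
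Below, $B$ denotes a shape with $m$ white vertices and at least one edge.

**Step 1. There is an invariant $\beta_B\in\mathcal W_B$ such that $c_G$ equals (4) for all $2M$-large $G$ of shape $B$.**

Let $G$ be $M$-large of shape $B$. Let $v$ be an active vertex with genus at least $2M$ and at least $2M$ input legs. Split $v$ to write $G=G_1\vee G_2$ with $G_2$ trivial. The half in $G_1$ keeps genus $M$, exactly $M$ of the input legs, all the edges, and leg $0$ if present. Then (6) reads $s^*c_G=c_{G_1}\circ\omega$.

The right side contains no variable of $G_2$, and depends on the inputs of $G_2$ only through their product. Any two input legs of $v$ can be placed on $G_2$. Hence $c_G$ contains no $\kappa$ variable of $v$ and no $\psi$ variable of an input leg at $v$. It is also unchanged when two inputs $x,x'$ at $v$ are replaced by $e,xx'$. So $c_G$ equals $c_{G_1}$ with the inputs $e,\dots,e,w^{-M}y_v$ at the vertex of $p$.

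If $G$ is $2M$-large, do this at each active vertex in turn. We always arrive at the same graph, with genus $M$ and $M+1$ input legs at each white vertex. Therefore
$$c_G=\tilde\beta\bigl(\psi_0;\,y_{\rm root},(y_v)_{v\in W(B)}\bigr),$$
where $\tilde\beta$ is multilinear in the $y$'s and independent of $G$. Its only formal variables are $\psi_0$ and the $\psi_h$ of $B$.

Now use (6) with $G_1$ trivial and $G_2$ of shape $B$. It gives $\tilde\beta(\psi_0;zy,\dots)=z\,\tilde\beta(\psi_q;y,\dots)$ for all $y,z\in V$. So $\tilde\beta$ is free of $\psi_0$ and has the form (4). The $y_v$ are arbitrary, so $\beta_B$ is unique. Equivariance of $\theta$ then makes it invariant.

**Step 2. If $B$ has a white cut vertex, then $\beta_B=0$.**

A large graph of shape $B$ can be written as $G_1\vee G_2$ with both graphs $M$-large and non-trivial. The right side of (6) is then zero, and $s^*$ is injective.

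**Step 3. If $m=1$, there is $t\in V$ with $c_G=\kappa_k\,t\cdot\omega$ for all large trivial $G$.**

Use (6) with both graphs trivial. The variable $\psi_p$ can occur only in $c_{G_1}\circ\omega$, and $\psi_q$ only in $\omega\circ c_{G_2}$. So neither occurs. By invertibility of $w$ and equivariance, $c_G$ contains no $\psi$ variable for large trivial $G$.

No monomial on the right side of (6) contains both a $\kappa'$ and a $\kappa''$. So $c_G$ is linear in the $\kappa$'s, and $c_G=\kappa_kf_G$ for large $G$. Comparing the coefficients of $\kappa_k'$ and $\kappa''_k$ gives
$$f_{G_1\vee G_2}=f_{G_1}\circ\omega=\omega\circ f_{G_2}.$$
These are the two identities used in Step 1. The same argument gives $f_G=t\cdot\omega$.

**Step 4. If $B$ has a bridge and $\beta_B\neq0$, then $B=I$.**

By Step 2, each white end of the bridge has no other half-edge in $B$. If both ends are white, then $B=I$.

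Otherwise, let $\psi$ be the variable at the white end. Write a large graph of shape $B$ as $G_1|G_2$ along the bridge. The graph on the white side is trivial. We claim that $\rho$ is free of $\psi$. This is clear if the graph on the black side is non-trivial. If that graph is trivial too, then $m=1$ and the claim follows from Step 3.

By (AI), $(\psi_p+\psi_q)c_{G_1|G_2}$ is free of $\psi$. Since $\psi_p+\psi_q$ is monic of degree one in $\psi$, we get $c_{G_1|G_2}=0$. This contradicts $\beta_B\ne0$.

**Step 5. If $B$ is a block, then $\beta_B$ satisfies (V).**

A splitting as in (V) writes a large graph of shape $B$ as $G_1\vee G_2$, with $p$ and $q$ on inactive vertices. By (II), we must show that $\rho=0$. The graph $G_1$ contains the root and a black vertex, so it is non-trivial. If $G_2$ is non-trivial, we are done.

If $G_2$ is trivial, then $a(G_1)=m$ and $\rho=c'_{G_1}\circ\omega$. Apply (AI) to $(G_1,G_3)$, where $G_3$ is a large trivial graph whose vertex is active. Since $a(G_1)+a(G_3)=m+1$, both terms on the left vanish. The map $\omega$ on $G_3$ is surjective onto $V$, so $c'_{G_1}=0$.

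**Step 6. If $m=2$, then $\beta_I=\beta(r)_I$ for some $r$.**

Use (AA) with both graphs large and trivial. Apart from $(\psi_p+\psi_q)c_{G_1|G_2}$, no term contains a monomial divisible by $\psi_p\psi_q$. So $(\psi_p+\psi_q)\beta_I=r\psi_p^k+r'\psi_q^k$ for some $r,r'\in\operatorname{End}V$. Setting $\psi_p=-\psi_q$ gives $r'=-(-1)^kr$.

**Conclusion.** Let $b$ consist of the $\beta_B$ for blocks with $m$ white vertices. By Step 5, $b\in\mathfrak B_k$. Take $t$ from Step 3 if $m=1$, and $r$ from Step 6 if $m=2$; otherwise take them to be zero. By Steps 1–4 and Lemma 8, $\theta$ and $\Theta(r,t,b)$ have the same normal coefficients at all large $G$ with $a(G)\ge m$. So their difference has height at most $m-1$. This proves Proposition 7. ∎

## 5. Proofs of Theorem 2 and Corollary 5

*Proof of Theorem 2.* Let $\Omega$ have degree zero part $\omega$. Suppose the parameters of degree less than $k$ have been chosen so that $\Omega'=\hat R\hat T\hat b\,\omega$ agrees with $\Omega$ in degrees less than $k$. Both are F-CohFTs, so the degree $k$ part of $\Omega-\Omega'$ satisfies (3). By (5) and Proposition 7, exactly one choice of $(r_k,t_k,b_k)$ makes it vanish. Induction on $k$ gives existence and uniqueness. ∎

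*Proof of Corollary 5.* Integrate $\hat R\hat T\hat b\,\omega$ against $\psi$ classes. The map $\hat R$ gives a finite sum over trees, and $\hat T$ adds finitely many insertions of $T(\psi)$. In each term of $\hat b\,\omega$, the black vertices give the integrals $\int_{\overline M_B}b_B$, and the white vertices give correlators of $\omega$. The latter are Witten–Kontsevich numbers times products in $V$. They are F-TR amplitudes by [BGU, §5.3]. ∎

*Remark.* This uses F-TR only for $\omega$, and not the Bogoliubov transformation rule [BGU, Theorem 3.2]. That rule appears to need a correction. For $V=\mathbb C$, $A=C^{\rm conn}=\beta=1$ and $B=C^{\rm disc}=D=0$, its sum over trees gives $F_{1,1+2}=3/2$, while its transformed recursion gives $5/2$.

## 6. Flat units: proof of Theorem 3

Put $\partial_hf=(f-f|_{\psi_h=0})/\psi_h$. Call $b\in\mathfrak B$ *flat* if it vanishes on all blocks with a black vertex, and
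$$(\partial_h+\partial_{h'})\,b_B+b_{B^+}\big|_{e}=0 \tag{7}$$
for every all-white block $B$ and every edge $\{h,h'\}$ of $B$. Here $B^+$ is the block obtained by subdividing this edge with a new white vertex. The symbol $|_e$ means that we insert $e$ at the new vertex and set its two $\psi$ variables to zero. Flatness is a separate condition on each $b_k$.

Let $\pi$ forget the point $p$. To compute $\pi^*\langle c\rangle$, one adds the leg $p$ to each vertex $v$ in turn and pulls back by the forgetful map $\pi_v$ of that vertex. For a polynomial $f$ in the $\psi$ classes at $v$, the comparison formula for $\psi$ classes gives
$$\pi_v^*f=f-\sum_h\sigma_{h*}\partial_hf, \tag{8}$$
where $\sigma_h$ is the section along which $p$ meets $h$.

**Sufficiency.** Let $b$ be flat and $\Omega=\hat b\,\omega$. In $\Omega(\dots,e)-\pi^*\Omega$, the graphs in which the vertex of $p$ stays stable without $p$ cancel against the terms $f$ of (8).

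Each remaining graph arises from a bridgeless graph $G$ by inserting, in an edge $\{h,h'\}$, a genus zero vertex carrying $p$. Its coefficient is that of $G$, with the weight of the block containing this edge replaced by the left side of (7). So it vanishes. Thus $\hat b\,\omega$ has a flat unit, and so does $\hat R\hat T_R\hat b\,\omega$.

**Necessity.** Suppose $\hat R\hat T\hat b\,\omega$ has a flat unit. Assume inductively that $b_{<k}$ is flat and that $T-T_R=tu^{k+1}+O(u^{k+2})$. Compare with $\hat R\hat T_R\widehat{b_{<k}}\,\omega$, which has a flat unit. By (5), the collection $\theta=\Theta(0,t,b_k)$ satisfies $\theta(\dots,e)=\pi^*\theta$. On smooth curves of large genus this says $\psi_p^k\,t\cdot\omega=0$. So $t=0$.

Write $b$ for $b_k$. After the same cancellation as above, $\Theta_b(\dots,e)-\pi^*\Theta_b$ consists of three kinds of terms:

1. $-\pi_v^*b_B$, with $p$ added at a black vertex $v$ of $B$;
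2. $\partial_hb_B$, with a genus zero vertex carrying $p$ inserted in the edge of $h$;
3. $b_B|_e$, with a bivalent non-root white vertex replaced by a genus zero vertex carrying $p$.

In kinds 2 and 3, colour the vertex of $p$ black and merge it with its black neighbours by push-forward. The sum then has the form $\Theta_\delta$, where $\delta$ is indexed by shapes $S$ with one leg $p$ on a black vertex. Lemma 8 holds for such sums, with $p$ passive and the same proof. So $\Theta_\delta=0$ forces $\delta=0$.

Suppose that $b_B\ne0$ for some block with a black vertex $v$. Choose such a $B$ with the most white vertices, and let $S$ be $B$ with $p$ added at $v$. Terms of kind 3 in $\delta_S$ come from blocks with a black vertex and more white vertices, so they vanish. Terms of kind 2 have lower degree in the variables $\psi_h$ than $b_B$. So $\pi_v^*$ kills the part of $b_B$ of highest degree in these variables. This is impossible, because $\pi_v^*$ is injective.

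Hence $b$ is supported on all-white blocks. The equations $\delta_S=0$ are now exactly (7). This completes the induction.

**Tautological classes.** For flat $b$, the collection $\hat b\,\omega$ is a sum of push-forwards of $\psi$ monomials. The maps $\hat R$ and $\hat T$ preserve tautological classes. So every invertible F-CohFT with flat unit is tautological.

For the last assertion we use, as in [PZ], a non-zero class $\eta\in H^{11,0}(\overline M_{1,11})$. Let $B$ have two white vertices and two black vertices of genus one. Give each black vertex $11$ edges, with at least one going to each white vertex. Then $B$ is a block.

Neither black vertex is a cut vertex. So (V) only asks for vanishing on $\overline M_{0,12}\times\overline M_{1,1}$, which has no odd cohomology. Let $b_B$ be the average over $\mathrm{Aut}\,B$ of $(\eta\boxtimes\eta)\prod_h\psi_h^{a_h}\otimes\mathrm{id}_V$, with pairwise distinct exponents $a_h$. It is non-zero, because $\mathrm{Aut}\,B$ acts faithfully on the variables.

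Let $k$ be the degree of $b$. The degree $k$ part of $\hat b\,\omega$ is $\Theta_b$, which is non-zero by Proposition 7. It has Hodge type $(k+11,k-11)$, so it is not tautological. ∎

## 7. Proof of Theorem 4

Fix $\lambda\in V^*$ with $\lambda(e)=1$. Let $B$ be an all-white block with no bivalent vertex. Let $b^B$ be the weight supported on $B$ and given by
$$(y_v)_{v\in W(B)}\mapsto\Bigl(\prod_v\lambda(y_v)\Bigr)e .$$
Both terms of (7) vanish, so every linear combination of such weights is flat.

### (a) Ticks do not suffice

Conjugation by $\hat L$ preserves each of the other three families of generators. So an element of the orbit of $\omega$ with degree zero part $\omega$ has the form $\gamma\omega$, where $\gamma$ is a product of maps $\hat R$, $\hat T$ and ticks. We show that the degree $k$ parts of all the $\gamma\omega$ span a space whose dimension grows at most exponentially in $k$.

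Give each parameter of a generator the degree by which it raises the degree of classes. There is a constant $C$ such that each family has at most $C^j$ independent parameters of degree $j$. This is clear for $R$ and $T$.

For ticks, $H^*(\overline M_{0,l})$ is spanned by boundary strata [K]. So the $S_l$-invariant parameters of degree $j$ are spanned by trees with at most $j+1$ edges and legs in total. The legs are unnumbered, and each is decorated by a basis vector of $V$ and a power of $u$, with total exponent at most $j$. There are at most exponentially many such trees.

Let $\mathcal O$ be the algebra of polynomial functions of finitely many components of a collection. Grade it so that linear functions of the degree $k$ part have weight $k$. Pull-back by a generator with parameters $\tau$ has the form
$$\mathrm{id}+\sum_\mu\tau^\mu P_\mu .$$
The sum is over non-constant monomials. The operator $P_\mu$ is independent of $\tau$ and lowers the weight by $\deg\mu$. For some constant $C_1$, the three families together have at most $C_1^j$ monomials of degree $j$. So there are at most $(2C_1)^k$ words $P=P_{\mu_1}\cdots P_{\mu_i}$ of total degree $k$.

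Functions of positive weight vanish at $\omega$. Hence, on linear functions $f$ of weight $k$, the functional $f\mapsto f(\gamma\omega)$ is a linear combination of the functionals $f\mapsto(Pf)(\omega)$. The span in question therefore has dimension at most $(2C_1)^k$.

Now let $k=3l$. Adding a perfect matching to a rooted cycle of $2l$ white vertices gives a trivalent block with $k$ edges. There are $(2l-1)!!$ matchings. Each isomorphism class of blocks arises at most $3^{2l}$ times, since the numbering of the vertices is given by a path starting at the root. So we get at least $(2l-1)!!/9^l$ blocks $B$.

The F-CohFTs $\widehat{b^B}\omega$ have flat unit. Their degree $k$ parts $\Theta_{b^B}$ are linearly independent, by Proposition 7. For large $l$ their number exceeds $(2C_1)^{3l}$, so they cannot all lie in the orbit. ∎

### (b) F-TR fails

Write $F^{i_0}_{g;i_1\dots i_n}$ for the correlators. Each index consists of a basis vector of $V$ and an exponent of $\psi$. F-TR [BGU, §2.1] asserts that there are constants $\mathsf B,\mathsf C,\mathsf C'$ such that, for $2g-1+n>1$,
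$$F^{i}_{g;i_1\dots i_n}=\sum_{l}\mathsf B^i_{i_l,a}F^a_{g;i_1\dots\widehat{i_l}\dots i_n}+\tfrac12\mathsf C^{i,a'}_aF^a_{g-1;i_1\dots i_na'}+\tfrac12\mathsf C'^{\,i}_{a,a'}\sum F^a_{h;J}F^{a'}_{h';J'} .$$
Repeated indices are summed. The last sum runs over $h+h'=g$ and splittings $J\sqcup J'$ of the inputs. The "up-morphism" of [BGU] is an isomorphism acting on the upper index, and can be absorbed in the constants.

Correlators with $2g-1+n\le\chi$ vanish unless all exponents are at most $2\chi$, for dimension reasons. So under F-TR they are universal polynomials in $O(\chi^3)$ constants and initial values. We construct a family in which more of these correlators can be prescribed freely.

Let $m\ge3$, and let $\mathcal J$ be the set of multisets $j=\{j_1,\dots,j_m\}$ with all $j_i\ge2$ and $\sum j_i=3m$. Its size is the number of partitions of $m$. Let $B_j$ be a cycle of $m$ white vertices, with the $i$th vertex joined to an additional white root by $j_i$ edges. This block has first Betti number $3m$. For $z\in\mathbb C^{\mathcal J}$, put $b=\sum_jz_jb^{B_j}$ and $\Omega=\hat b\,\omega$. This F-CohFT has a flat unit. Consider the correlators
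$$K_j=\int_{\overline M_{3m,1+m}}\lambda\bigl(\Omega(e,\dots,e)\bigr)\,\psi_0^{3m-2}\psi_1^{j_1}\cdots\psi_m^{j_m}.$$

The trivial graph contributes zero, since $6m-2\neq 10m-2$. Every other graph has a single block $B_{j'}$, and all its vertices have genus zero.

A non-root vertex has at least four half-edges, so it contributes zero unless it carries a leg. Hence each carries exactly one leg. The $i$th vertex then gives $\int_{\overline M_{0,j_i'+3}}\psi^a$, which is $1$ if $a=j'_i$ and $0$ otherwise. The root gives $\int_{\overline M_{0,3m+1}}\psi_0^{3m-2}=1$. So $K_j$ is a fixed positive multiple of $z_j$.

The numbers $(K_j)_{j\in\mathcal J}$ can therefore be chosen arbitrarily. Under F-TR, with $\chi=7m-1$, they lie in the image of a polynomial map in $O(m^3)$ variables. The number of partitions of $m$ grows faster than any polynomial. So for large $m$ and generic $z$, the correlators of $\Omega$ satisfy no F-TR. ∎

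## References

[ABLR] A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi, *Semisimple flat F-manifolds in higher genus*, arXiv:2001.05599.

[AC] E. Arbarello, M. Cornalba, *Calculating cohomology groups of moduli spaces of curves via algebraic geometry*, Publ. Math. IHÉS 88 (1998).

[BGU] G. Borot, A. Giacchetto, G. Umer, *Symmetries of F-cohomological field theories and F-topological recursion*, arXiv:2406.06304.

[BR] A. Buryak, P. Rossi, *Extended r-spin theory in all genera and the discrete KdV hierarchy*, arXiv:1806.09825.

[BRR] G. Borot, S. Ragni, P. Rossi, *Reconstruction of F-cohomological field theories on moduli of compact type*, arXiv:2604.07270.

[GP] T. Graber, R. Pandharipande, *Constructions of nontautological classes on moduli spaces of curves*, Michigan Math. J. 51 (2003).

[H] J. Harer, *Stability of the homology of the mapping class groups of orientable surfaces*, Ann. of Math. 121 (1985).

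[K] S. Keel, *Intersection theory of moduli space of stable n-pointed curves of genus zero*, Trans. Amer. Math. Soc. 330 (1992).

[L] E. Looijenga, *Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel–Jacobi map*, J. Algebraic Geom. 5 (1996).

[MW] I. Madsen, M. Weiss, *The stable moduli space of Riemann surfaces: Mumford's conjecture*, Ann. of Math. 165 (2007).

[PZ] R. Pandharipande, D. Zvonkine, *Cohomological field theories with non-tautological classes*, arXiv:1802.08981.

[T] C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. 188 (2012).
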